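\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Online bin packing of squares with ratio below 2,\\ and an improved bound for cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online square and cube packing, items of side at most $1$ arrive one at a time and must be placed irrevocably into unit bins. We give a deterministic algorithm whose asymptotic competitive ratio is at most $1.999$ for squares and at most $2.47$ for cubes. The best previous bounds, due to Epstein and Mualem, were $2.0885$ and $2.5735$. For squares, the class of harmonic-type algorithms used so far cannot have a ratio below $2.0208$. Our algorithm leaves this class. It combines items of all small sizes with big items, and it adapts the number of bins that wait for big items to the input seen so far.
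\end{abstract}

\section{Introduction}
In the $d$-dimensional \emph{bin packing problem for cubes}, the input is a list $L$ of $d$-dimensional cubes with sides in $(0,1]$. Each item has to receive an axis-parallel position in a unit cube, called a bin, so that items of one bin have disjoint interiors. The cost is the number of bins used. An \emph{online} algorithm fixes the bin and the position of every item before it sees the next one.

Let $ALG(L)$ be the cost of an algorithm and let $\OPT(L)$ be the smallest possible cost. The \emph{asymptotic competitive ratio} is the infimum of the values $R$ such that $ALG(L)\le R\cdot\OPT(L)+O(1)$ for all $L$. We study deterministic algorithms for $d=2$ (square packing) and $d=3$ (cube packing).

\subsection{Previous results}
The first upper bounds were $2.6875$ for squares and $6.25$ for cubes, by Coppersmith and Raghavan~\cite{CR}. After improvements in~\cite{SvS,MW}, Epstein and van Stee~\cite{EvS} obtained $2.24437$ and $2.9421$. Han, Ye and Zhou~\cite{HYZ} adapted Seiden's Super Harmonic framework~\cite{S}, which builds on~\cite{LL,RBLL}, and stated the bounds $2.1187$ and $2.6161$. Epstein and Mualem~\cite{EM} found an error in that analysis. With new parameters, new weighting functions and an integer program solver, they proved the bounds $2.0885$ and $2.5735$ for the algorithm Extended Harmonic. To our knowledge these are the best bounds to date.

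Every deterministic online algorithm has ratio at least $1.7515$ for squares~\cite{BLB} and at least $1.668$ for cubes~\cite{EvS}. Harmonic-type algorithms have ratios of at least $2.0208$ and $2.3408$, respectively (Blitz et al.~\cite{Blitz}, see also~\cite{EM}). Blitz et al.\ also showed that two adaptations of the one-dimensional techniques of Heydrich and van Stee~\cite{HvS} do not bring the ratio for squares below $2$.

\subsection{Our contribution}
We present an algorithm whose asymptotic competitive ratio is at most $\mathbf{1.999}$ for squares and at most $\mathbf{2.47}$ for cubes (Theorem~\ref{main}). It differs from Extended Harmonic in three ways.
\begin{itemize}
\item Items of arbitrarily small side may share a bin with a big item, or with a block of smaller items. The decision is based on very finely rounded sizes.
\item A fixed fraction of the big items is reserved for items with sides in $(\frac13,\frac12]$.
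\item For squares, a bin in which three such items wait for a big item may later be closed by a fourth one. Three linear tests decide when this is done. If the decision turns out to be wrong, the loss is recovered from the small items that arrive afterwards.
\end{itemize}
The coloring of items and the shape of the regions for red items come from~\cite{LL,RBLL,S,HYZ}. Splitting the cost of a shared bin by a free parameter comes from~\cite{AH,EM}. Delayed decisions about medium items were used in one dimension, for a different purpose, in~\cite{HvS}.

The analysis needs no solver: every numerical claim is the value of an explicit expression. We do not determine the optimal ratios, and our bound for cubes remains above $2.3408$.

Section~\ref{pre} contains the tools, Section~\ref{alg} the algorithm and Section~\ref{ana} its analysis. The tables of parameters are in Section~\ref{par}.

\section{Preliminaries}\label{pre}
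\subsection{Tiny items, sizes and classes}
Fix a large integer $M$. Terms $O(1)$ may depend on $M$, but not on the input.

\begin{lemma}[Epstein and van Stee~\cite{EvS2}]\label{tiny}
The online algorithm AssignSmall packs cubes of side at most $1/M$ into unit bins so that all but at most $M$ bins have occupied volume at least $(M^d-1)/(M+1)^d$.
\end{lemma}

Items of side at most $1/(12M)$ are \emph{tiny}. We pack them by a scaled copy of AssignSmall into \emph{containers} of side $1/12$. When a container is opened, it is passed to the main algorithm as an item of side $1/12$.

Choose finitely many rational breakpoints in $[1/(12M),1]$ such that consecutive ones have ratio at most $1+1/M$. They include all numbers $1/k$ in this interval, and also
\[
0.158,\ 0.342,\ \tfrac5{14},\ \tfrac38,\ \tfrac25,\ \tfrac7{12},\ \tfrac35,\ \tfrac58,\ \tfrac{19}{30},\ \tfrac23 .
\]
The \emph{size} of an item that is not tiny is its side rounded up to a breakpoint. If the size exceeds a breakpoint, then so does the side. An item has \emph{class} $k$ if its size is in $(\frac1{k+1},\frac1k]$. Items of class $1$ are \emph{big}, items of class $2$ are \emph{medium}, and the others are \emph{small}. We put $q=2^d-1$.

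\subsection{The contents of one bin}
Let $n_k$ be the number of class $k$ items in a given feasible bin. For an integer $p\ge1$, consider the $p^d$ points with coordinates in $\{\frac1{p+1},\dots,\frac p{p+1}\}$. An item of side larger than $j/(p+1)$ has at least $j^d$ of them in its interior. Hence the numbers $j^d$ sum to at most $p^d$ over the items of a bin. We call this standard constraint (see~\cite{EM}) \emph{grid $p$}.

For example, take a square bin with a big item and three medium items. Grids $3$ and $5$ give $n_3\le2$ and $n_3+n_4+n_5\le4$. If all three medium items are larger than $3/8$, grid $7$ gives
\begin{equation}\label{seven}
4n_3+n_4+n_5\le 6 .
\end{equation}
The next lemma extends facts proved in~\cite{EM} for items larger than $1/5$.

\begin{lemma}\label{geo}
Suppose that a square bin contains three medium items and an item of side larger than $1-h$, where $h\le5/12$.
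\begin{enumerate}
\item If $n_3=2$, then $n_4=n_5=0$.
\item If $h\le2/5$, then $n_3+n_4\le3$. If in addition all medium items are larger than $3/8$, then $(n_3,n_4)\ne(1,2)$.
\item If $h\le11/30$ and $n_3+n_4=3$, then $n_5=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the items of classes $3,4,5$ \emph{middle} items. Every item other than the big one lies in one of the four strips to its left, to its right, below it or above it. Opposite strips have total width below $h$, and a strip holds at most two medium items. So one horizontal and one vertical strip contain medium items, and the other two have widths below $1/12$. After reflections, all medium and middle items lie in $S_1=[0,1]\times[0,h]$ or in $S_2=[0,h]\times[0,1]$. We may assume that $S_1$ contains two medium items and $S_2$ contains the third.

Two items in a strip whose sides sum to more than $h$ have disjoint projections on its long axis. Thus the projections of the middle items of $S_1$ lie in a set of measure below $1/3$. They overlap pairwise, so these items meet a common vertical line and have total side at most $h$.

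Suppose first that some middle item is not contained in $S_2$. It lies in $S_1$, and it is not to the left of both medium items there. So the left one of these starts at a distance below $1/6$ from the left edge of the bin. No medium or middle item of $S_2$ fits to its left or to its right. The argument above therefore applies to $S_2$ as well, with this medium item and the third one. The middle items thus form two groups, each of total side at most $h$. All three claims follow, since $\frac14+\frac16=\frac5{12}$ and $\frac15+\frac15=\frac25$.

Otherwise all middle items lie in $S_2$. Their vertical projections lie in a set of measure below $2/3$, or below $5/8$ if the medium items exceed $3/8$. The claims follow from $\frac24+\frac16=\frac23$, $\frac45>\frac23$, $\frac14+\frac25>\frac58$ and $\frac35+\frac16>\frac23$. In each case the sides of any two of the items involved sum to more than $h$.
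\end{proof}

\section{Algorithm Flexible Harmonic (FH)}\label{alg}
The parameters are listed in Table~\ref{tpar}. Items of each size receive \emph{roles} according to a fixed periodic sequence, so that every role has its prescribed frequency up to $O(1)$ items.

Items are placed into the slots of \emph{modules}. An item uses an empty slot of a module for its size and role if there is one. Otherwise a new module is created, and the positions of all its slots are fixed at once. Thus only $O(1)$ modules are not full at any time.

\paragraph{Small items.}
A fraction $\alpha(x)$ of the items of size $x$ and class $k\ge3$ is \emph{red}, and the rest are \emph{blue}. Let $\ell_k=1$ for $k\le5$, $\ell_k=2$ for $6\le k\le10$, $\ell_{11}=3$, and $\ell_k=\lfloor k/4\rfloor$ for $k\ge12$.

Red items are placed in \emph{shells}. A shell consists of the $\theta_k=k^d-(k-\ell_k)^d$ slots of side $x$ that tile $[1-kx,1]^d\setminus[0,1-\ell_kx]^d$. It has $\ell_k$ layers, and its \emph{width} is $\ell_kx\le1/3$.

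Blue items are packed in a grid of $b(x)=k^d$ slots. The one exception is that $b(x)=33$ if $d=2$, $k=6$ and $x>0.158$. For $k=3$ this module is a \emph{core} of size $3x$. For $k\ge4$ it takes a bin of its own, called a \emph{blue bin}.

For $k\le5$ the fraction $\alpha(x)$ is a constant $\alpha_k$. For $k\ge6$ it is $1-\lambda b(x)x^d$. We write
\[
g(x)=\frac{1-\alpha(x)}{b(x)},\qquad s(x)=\frac{\alpha(x)}{\theta_k},
\]
and we write $g_k,s_k$ for these values when $k\le5$. For $k\ge6$ we have $g(x)=\lambda x^d$.

\paragraph{Big items.}
A fraction $\beta$ of the big items of each size is \emph{reserved}. Every other big item is a core.

\paragraph{Medium items.}
A fraction $q\,c(x)$ of the medium items of size $x$ is placed in \emph{frames}. A frame of size $x$ consists of the $q$ slots that tile $[0,2x]^d\setminus[x,2x]^d$. A fraction $\eta(x)$ is placed in blocks of $2^d$ slots, which are cores of size $2x$.

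For $d=2$, medium items of size at most $3/8$, and their frames, are called \emph{adaptive}. A remaining fraction $o=0.4775$ of the adaptive items is \emph{ordinary}; these are treated below. For all other medium items $q\,c(x)+\eta(x)=1$.

We put $a(x)=(1+c(x))/2^d$. For $d=2$, the symbols $c,\eta,a$ denote the values for adaptive items, and $c',a'$ those for the other medium items. For $d=3$ there is a single value of each of $c,\eta,a$.

\paragraph{Combining modules.}
A core is placed at the origin, and it \emph{fits} a shell if its size and the width sum to at most $1$. A reserved item is placed at the corner $(1,\dots,1)$, and it fits a frame if their sizes sum to at most $1$. A core, shell, reserved item or frame is \emph{free} if it is alone in its bin. A new object of one of these four kinds joins a free object that fits it, if there is one. Otherwise it is put in a new bin.

This completes the algorithm for $d=3$. For $d=2$ there are three more rules.

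\paragraph{Rule 1: closing frames.}
We maintain the following numbers.
\begin{itemize}
\item $n$ is the number of adaptive items.
\item $Z$ is the number of adaptive frames closed by this rule, and $K$ is the number of all other adaptive frames. We put $D=n/4-3K/4$.
\item $X$ is the number of blue bins plus the number of class $3$ cores.
\item $Y$ is the number of blue bins, where a bin of class $4$ or $5$ counts only $0.478$.
\item $J$ is the number of items recolored by Rule 3.
\end{itemize}
Consider the inequalities
\begin{align}
D+X&\le0.3329\,n,\tag{A}\\
D+Y-5Z/16&\le a'n,\tag{B}\\
D+Y-J/9&\le a'n.\tag{C}
\end{align}
When an ordinary item arrives, we test whether (C) holds or both (A) and (B) hold. If so, and there is a free adaptive frame, the item \emph{closes} a largest one. If this frame has size $y$, the item is placed with its lower left corner at $(y,y)$, and the frame is no longer free. Otherwise the item goes to a $2\times2$ block of ordinary items of its own size $y$, placed at the origin of a separate bin.

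In both cases the bin is a \emph{closed block} of size $y$. Its four slots lie in $[0,3/4]^2$.

\paragraph{Rule 2: filling gaps.}
A new blue bin is opened only if every closed block already has a \emph{gap module}. Otherwise the blue item, of size $x$ and class $k\ge4$, creates a gap module for blue items of size $x$ in a closed block that has none. This module has the shape of a shell with $\lfloor k/4\rfloor$ layers, but it is not counted as a shell.

If $k\in\{6,7\}$ and the block has size $y\le\frac12-x$, the module has four more slots. They tile $[1-2x,1-x]\times[0,2x]$ and its mirror image in the diagonal. These slots are available because three medium slots lie in $[0,2y]^2$, and the fourth has both coordinates at least $y>2x$.

\paragraph{Rule 3: recoloring.}
An arriving blue item of class $3$ is recolored red if $J+1\le45Z/16$. Hence $J/9\le5Z/16$ at all times, and (C) implies (B). Whenever a class $3$ core is created, $J/9\ge5Z/16-1/9$.

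\section{Weighting functions and results}\label{ana}
We classify the runs of the algorithm by their final packing and give a weighting function for each case. Unless stated otherwise, the counters have their final values.

\begin{lemma}\label{alt}
Let $d=2$. At termination, either (i) only $O(1)$ adaptive frames are free, or (ii) one of the following inequalities holds:
\begin{align}
K/4&\le(X-0.0829\,n)/3+O(1),\tag{A$'$}\\
K/4&\le4Y/7-0.020625\,n+O(1).\tag{B$'$}
\end{align}
\end{lemma}
\begin{proof}
Consider the last ordinary item that did not close a frame, or the start of the input if there is none. Let $n^*$ adaptive items arrive later. They create $cn^*+O(1)$ frames and close $on^*+O(1)$ frames, and $o>c$. So (i) holds if no adaptive frame was free at that time.

Otherwise (A) or (B) failed at that time. Afterwards $X$ and $Y$ do not decrease, $D$ grows by $0.55n^*+O(1)$, and $5Z/16$ grows by at most $0.15n^*+O(1)$. So the reverse of (A) or of (B) holds at termination, up to $O(1)$. Substituting $Z=cn-K+O(1)$ gives (ii).
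\end{proof}

We define two thresholds. Let $t$ be the smallest width of a free shell, and let $t=1/2$ if there is none. A shell, or a small item of the corresponding size, is \emph{wide} if the width is at least $t$. Otherwise it is \emph{thin}.

Let $r$ be the smallest size of a free frame, where adaptive frames are ignored if alternative (i) holds. If there is no such frame, let $r=1/2$. Frames and medium items of size below $r$ are \emph{narrow}. Big items of size above $1-r$ are \emph{huge}. Note that for $d=2$, $r\le3/8$ implies (ii).

Two free objects never fit each other. Hence all free cores are larger than $1-t$, and all free reserved items are huge.

\begin{definition}
Let $u,v\in[0,1]$, with $v=0$ if $t=1/2$. With $[\cdot]$ denoting an indicator, the weight of an item of size $x$ is
\[
W(x)=\begin{cases}
1-(1-\beta)v\,[x\le1-t]-\beta(1-u)\,[x\le1-r]&\text{if it is big,}\\
a(x)-2^{-d}\eta(x)v\,[2x\le1-t]-c(x)u\,[x<r]&\text{if it is medium,}\\
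g(x)+s(x)&\text{if it is small and wide,}\\
g(x)+v\,s(x)&\text{if it is small and thin.}
\end{cases}
\]
The function $W^0$ is obtained by deleting the two terms that involve $u$. The function $W^+$ is obtained from $W$ by adding $\min\{cu,\lambda(x^2-\frac19)\}$ for every narrow adaptive item.
\end{definition}

Thus $W\le W^+\le W^0$. Let $Z_0$ be the number of closed narrow frames. Let $G$ be the sum of $1/b(x)$ over all items in gap modules. Let $E=0$ if $t=1/2$ and $E=4J/45$ otherwise, so that $E\le Z/4$. For $d=3$ we put $Z=Z_0=G=E=0$.

\begin{lemma}\label{master}
$\FH(L)\le W(L)+uZ_0-G-Z/4+E+O(1)$, and $\FH(L)\le W^0(L)+O(1)$.
\end{lemma}
\begin{proof}
Assign the following prices:
\begin{itemize}
\item $v$ to a thin shell, and $1-v$ to a core of size at most $1-t$;
\item $1-u$ to a narrow frame that is not closed, and $u$ to a reserved item that is not huge;
\item $1$ to every other shell, core, reserved item and frame that is not closed, and to every blue bin and closed block.
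\end{itemize}
All but $O(1)$ bins have total price at least $1$.

Adding the prices according to the frequencies gives $W(L)+O(1)$, with the following corrections. The $Z$ closing items need no block of their own, which saves $Z/4$. A closed narrow frame costs $1$ instead of $1-u$. Gap modules save $G$ blue bins. A recolored item saves $1/9$ of a core, which $W$ charges at price $1$. It uses $1/5$ of a shell, whose price is at most $1$, and is $0$ if $t=1/2$.

For the second inequality, give price $1$ to all frames and reserved items, and use $E\le Z/4$.
\end{proof}

A run is \emph{covered} if no narrow frame is closed, or if a blue bin is opened after the last closing of a narrow frame. For $d=3$ every run is covered.

\begin{lemma}\label{cov}
Consider a covered run. If $t=1/2$ or $u\le3/4$, then $\FH(L)\le W^+(L)+O(1)$. If $t=1/2$ and $u\le0.59$, then $\FH(L)\le W(L)-Z/4+O(1)$.
\end{lemma}
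\begin{proof}
We may assume that $d=2$ and $Z_0>0$. Define
\[
(\rho(y),\gamma(y))=\begin{cases}
(0.33,\ 0.75)&\text{if } y\le0.342,\\
(11/36,\ 0.693)&\text{if } 0.342<y\le5/14,\\
(13/49,\ 0.59)&\text{if } 5/14<y\le3/8.
\end{cases}
\]
A full gap module in a block of size $y$ contributes at least $\rho(y)$ to $G$. Indeed, for $k\notin\{6,7\}$ it contributes at least $40/121$. For $k=6$ it contributes at least $1/3$, unless $x\le0.158$ and $y>0.342$, when it contributes at least $11/36$. For $k=7$ it contributes $17/49$ if $y\le5/14$, and at least $13/49$ always.

Let $\tau$ be a time after all closings of narrow frames at which a blue bin is opened. Every closed block existing at time $\tau$ has a gap module, and all but $O(1)$ of these are eventually full. Let every ordinary item of size $y$ that arrived before $\tau$ take $\rho(y)/4\le0.0825$ from the contribution of its block. A closed frame of size $y$ keeps at least $\rho(y)-0.0825$.

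Up to $O(1)$, at least $o/c$ ordinary items of size $y$ arrived before $\tau$ for each closed narrow frame of size $y$. Since
\[
\rho(y)\Bigl(1+\frac o{4c}\Bigr)-0.0825\ge\gamma(y),
\]
we get $G\ge\sum\gamma(y)-O(1)$, where the sum is over the closed narrow frames. Lemma~\ref{master} now gives the second claim.

For the first claim, a closed narrow frame leaves a deficit of at most $u-\gamma(y)$. If $t=1/2$, the term $-Z/4$ reduces this by $1/4$. In both cases the deficit is at most $\min\{u,\frac34-\gamma(y)\}$. There are $c$ frames per item of size $y$, and $c(\frac34-\gamma(y))\le\lambda(y^2-\frac19)$ in each of the three ranges. So $W^+-W$ pays for the deficit.
\end{proof}

\begin{lemma}\label{unc}
At the end of an uncovered run only $O(1)$ adaptive frames are free. Moreover, up to $O(1)$, inequality (B) holds and one of (A) and (C) holds.
\end{lemma}
\begin{proof}
Consider the period after the last closing of a narrow frame. No blue bin is opened in it, so $Y$ is constant. Let $F$ be the current number of free adaptive frames that are not narrow. Initially $F=0$, since Rule 1 closes a largest frame.

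The number $K-F$ never decreases in this period. Put $D^*=n/4-3(K-F)/4$. Then $D^*-wn$ never increases for $w\ge1/4$. Denote by (A$^*$), (B$^*$), (C$^*$) the three inequalities with $D^*$ in place of $D$, each up to a fixed additive constant.

Initially (B$^*$) holds, together with (A$^*$) or (C$^*$). Each of (B$^*$) and (C$^*$) stays true once it is true. Inequality (A$^*$) stays true until a class $3$ core is created, and at that moment (B$^*$) implies (C$^*$) by Rule 3. So throughout the period (B$^*$) holds, together with (A$^*$) or (C$^*$).

Since $D=D^*-3F/4$, this proves the inequalities. It also shows that the test of Rule 1 succeeds whenever $F$ exceeds some constant. While this is so, every ordinary item decreases $F$. As $o>c$, we get $F=O(1)$. Finally, only $O(1)$ narrow frames are free, by the definition of $r$.
\end{proof}

In an uncovered run, therefore, all but $O(1)$ of the $K$ frames share a bin with a reserved item. We give these frames price $0$, and all reserved items and non-adaptive frames price $1$. The closed blocks and the cores made of adaptive items number $D+O(1)$ together. We also have
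\begin{equation}\label{XY}
X\le Y-J/9+g_3N_3+0.522\,(g_4N_4+g_5N_5)+O(1),
\end{equation}
where $N_k$ is the number of class $k$ items in the input.

\subsection{The weight of a feasible bin}
In every case we choose a density $\Lambda\ge0$. The \emph{excess} of an item of size $x$ is its weight minus $\Lambda x^d$. Containers will always have excess at most $0$, and we spread their weight over their tiny items by volume. By Lemma~\ref{tiny} and the choice of the breakpoints, the weight of a feasible bin is at most $\Lambda$ plus the sum of the excesses, plus $O(1/M)$. Here we have ignored $O(1)$ containers. We omit the term $O(1/M)$ until the proof of Theorem~\ref{main}.

\begin{lemma}\label{gen}
Suppose that the excess is at most $\mu$ for medium items, $\sigma_3$ for class $3$, $\sigma_4$ for classes $4$ and $5$, and $0$ for smaller items, where $\sigma_3\ge\sigma_4\ge0$. Let $m=\max\{\mu,\sigma_3+q\sigma_4\}$, and put
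\[
\begin{array}{lll}
N=\Lambda+4m+5\sigma_3+4\sigma_4,&B=\Lambda+\nu+3m+2\sigma_3+2\sigma_4&\text{for }d=2,\\[2pt]
N=\Lambda+8m+19\sigma_3+42\sigma_4,&B=\Lambda+\nu+7m+12\sigma_3+30\sigma_4&\text{for }d=3.
\end{array}
\]
A bin with a big item of excess at most $\nu$ has weight at most $B$. A bin has weight at most $N$ if it has no big item, or if its big item is larger than $2/3$ and has excess at most $2^dm$.
\end{lemma}
\begin{proof}
Grids $2$, $3$ and $5$ give $n_1+n_2\le2^d$, $\;2^dn_1+n_2+n_3\le3^d$ and $3^dn_1+2^dn_2+n_3+n_4+n_5\le5^d$. Multiply the last two by $\sigma_3-\sigma_4$ and by $\sigma_4$ to bound the excess of the small items. With excess $m$ for each medium item, the resulting bound is non-decreasing in $n_2$, so we substitute $n_2=2^d-n_1$. An item larger than $2/3$ counts as $2^d$ medium items in all three grids.
\end{proof}

When there is a free shell, the next lemma removes the dependence on $r$.

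\begin{lemma}\label{elim}
Let $\bar u\in[0,1]$, and let $\mu_0$ satisfy $q(a-\mu_0)\le\Lambda\bigl((2^d+q)/3^d-2^{-d}\bigr)$. Let the small items be as in Lemma~\ref{gen}. Suppose that for all $u\le\bar u$, the excess under $W^+$ is at most $\mu_0+c(\bar u-u)$ for narrow medium items, and at most $\mu_0+c\bar u$ for the other medium items. Then for some $u\le\bar u$, every bin with a big item of size at most $1-t$ has weight at most $B$, evaluated at $\mu=\mu_0$ and
\begin{equation}\label{nu}
\nu=1-(1-\beta)v-\Lambda/2^d .
\end{equation}
\end{lemma}
\begin{proof}
Let $H=\Lambda((1-r)^d-2^{-d})$, $y=\min\{\bar u,H/(qc)\}$ and $u=\bar u-y$. The function $(1-r)^d+qr^d$ increases for $r\ge1/3$, so $q(a-\Lambda r^d-\mu_0)\le H$. A medium item that is not narrow has excess at most $a-\Lambda r^d$. Hence every medium item has excess at most $\mu_0+cy$.

The big item has excess at most $\nu-H$ if it is huge, and at most $\nu-\beta y$ otherwise. As $\beta\ge qc$, both values are at most $\nu-qcy$. The bin has at most $q$ medium items, so Lemma~\ref{gen} applies.
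\end{proof}

\subsection{Upper bounds for squares}
Let $d=2$. In each of five cases we give weights whose sum is at least $\FH(L)-O(1)$, such that every feasible bin has weight at most $1.99895$.

\paragraph{Case 1: $t=1/2$ and the run is uncovered.}
Shells have price $0$. So the cost is at most $D+X+O(1)$, plus $1$ for every big item, plus $a'$ for every non-adaptive medium item. We apply Lemma~\ref{unc}.

If (A) holds, use weight $1$ for big items, $0.3329$ for medium items and $0$ for small items. A bin has weight at most $1.9987$.

If (C) holds, then by \eqref{XY} we can use the weights $1$, $a'$, $g_3$, $0.522g_4$, $0.522g_5$ for classes $1,\dots,5$, and $0$ for the rest. Lemma~\ref{gen} with $\Lambda=0$ gives $N<B=1+3a'+2g_3+1.044g_4<1.99894$.

\paragraph{Case 2: $t=1/2$, the run is covered, and $r\le3/8$.}
One of (A$'$) and (B$'$) holds. Take $\xi$ and $u$ from Table~\ref{ttwo}, and use the second claim of Lemma~\ref{cov}. Its right-hand side contains $an-Z/4=n/4+K/4+O(1)$. We bound $K/4$ by $(1-\xi)cn/4$ plus $\xi$ times the right-hand side of (A$'$) or (B$'$). This changes the weights as follows.
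\begin{itemize}
\item For (A$'$), the weights of all small items are multiplied by $1+\xi/3$. The value $a$ is replaced by $\tilde a=(1-\xi)a+\xi(\frac14-\frac{0.0829}3)$.
\item For (B$'$), the weights of classes $4$ and $5$ are multiplied by $1+0.478\cdot4\xi/7$, and those of smaller items by $1+4\xi/7$. The value $a$ is replaced by $\tilde a=(1-\xi)a+0.229375\,\xi$.
\end{itemize}
Let $\Lambda$ be the resulting density of the classes $k\ge6$. For $k=3,4,5$, let $\sigma_k$ be the weight of class $k$ minus $\Lambda/(k+1)^2$. An adaptive item has excess at most
\[
\mu(r)=\max\{\tilde a-cu-\Lambda/9,\ \tilde a-\Lambda r^2\}.
\]

\emph{Bins with a huge item.} All medium items of such a bin are adaptive. If $n_2=3$, then by Lemma~\ref{geo} the small items have total excess at most $P$. Here $P$ is the maximum of $n_3\sigma_3+n_4\sigma_4+n_5\sigma_5$ over the triples
\[
\begin{array}{ll}
(2,0,0),\ (1,2,0),\ (0,3,0),\ (1,1,2),\ (0,2,2)&\text{if }r\le11/30,\\
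(2,0,0),\ (1,2,1),\ (0,3,1)&\text{otherwise.}
\end{array}
\]
So the weight is at most $I=1+\Lambda(2r-r^2)+3\mu(r)+P$. This is the maximum of an increasing and a decreasing function of $r$, so it suffices to evaluate it at the endpoints of each range.

For $n_2=j\le2$, it suffices to show that the small items have total excess at most $P+(3-j)\mu(r)$. In the rows for (A$'$) we use grids $3$, $4$ and $11$. They give $n_3\le5-j$, $n_3+n_4\le7-j$ and $9n_3+4n_4+4n_5\le72-16j$. The multipliers $\sigma_3-\sigma_4-\frac54\sigma_5$, $\sigma_4-\sigma_5$ and $\frac14\sigma_5$ are non-negative, and they yield the bound
\[
(5-j)\sigma_3+2\sigma_4+\tfrac14(19-7j)\sigma_5\le P+0.1\,(3-j).
\]
In these rows $\mu(r)>0.1$. In the rows for (B$'$), grid $5$ yields the bound $(16-4j)\sigma_4\le P+0.07\,(3-j)$, and $\mu(r)>0.07$.

\emph{Other bins.} Apply Lemma~\ref{gen} with $\mu=\max\{\mu(r),a'-9\Lambda/64\}$ and $\nu=1-\beta(1-u)-\Lambda/4$. In the rows for (B$'$) we raise $\sigma_3$ to $\sigma_4$ for this purpose. We get $N<B$ and the values of $B$ in Table~\ref{ttwo}, except that the second row needs a refinement.

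In that row, if at most two medium items exceed $3/8$, we apply the lemma with $\mu=\mu(r)\le0.11151$. We then add $2(a'-9\Lambda/64-0.11151)$, which gives $1.9875$. If three medium items exceed $3/8$, then by \eqref{seven} the small items have total excess at most $4\sigma_4$, and the weight is below $1.97$.

\paragraph{Case 3: $t=1/2$, the run is covered, and $r>3/8$.}
We use $W^+$ with $\Lambda=\lambda$. The excess bounds $\sigma_k=g_k-\lambda/(k+1)^2$ are $\sigma_3\approx0.032986$, $\sigma_4\approx0.018138$ and $\sigma_5\approx0.009971$. For $\mu=0.1064$ and $\nu=1-\lambda/4$, Lemma~\ref{gen} gives $B<1.99895$. We compare every bin with a big item to this value. Put
\[
e=\max\{0,\,a'-\lambda r^2-\mu\},\qquad H=\lambda\bigl((1-r)^2-\tfrac14\bigr),\qquad u=1-\frac{2e}{3c}.
\]
Both $a-c-\lambda/9$ and $a'-c'-9\lambda/64$ are below $\mu$. So a narrow medium item has excess at most $\mu+2e/3$, and any other medium item has excess at most $\mu+e$. The excess of the big item is below $\nu$ by at least $H$ if it is huge, and by at least $\beta(1-u)=8e/3$ otherwise.

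At $r=\frac38,\frac25,\frac5{12}$ we have, to five decimals,
\[
(e,H)=(0.04719,\,0.10828),\quad(0.03228,\,0.08470),\quad(0.02179,\,0.06951).
\]
For $\kappa\ge2$, the function $\kappa e-H$ decreases in $r$ as long as $e>0$. There are three possibilities.
\begin{itemize}
\item $n_2\le2$. The medium items add at most $2e\le\min\{H,8e/3\}$.
\item $n_2=3$, and some medium item is adaptive. The medium items add at most $8e/3$, so we may assume that the big item is huge. For $r>5/12$ we have $8e/3\le H$. For $r\le2/5$ and for $2/5<r\le5/12$, the difference $8e/3-H$ is at most $0.0176$ and $0.0014$, respectively. By Lemma~\ref{geo}, the term $2\sigma_3+2\sigma_4$ of $B$ can be replaced by $\sigma_3+2\sigma_4+\sigma_5$ and by $\sigma_3+3\sigma_4$, respectively. This saves at least $0.023$ and $0.014$.
\item $n_2=3$, and all medium items exceed $3/8$. They add at most $3e$. By \eqref{seven}, the term $2\sigma_3+2\sigma_4$ can be replaced by $4\sigma_4$, which saves at least $0.029$. This exceeds $e/3$, and it exceeds $3e-H$ if $r>2/5$. If $r\le2/5$ and the big item is huge, then $3e-H\le0.0334$. Now \eqref{seven} and Lemma~\ref{geo} allow the replacement $3\sigma_4+\sigma_5$, which saves at least $0.037$.
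\end{itemize}
A bin without a big item has weight below $1.7$ by Lemma~\ref{gen}.

\paragraph{Case 4: $t\le0.2805$.}
We use $W^0$. Bounds on $s(x)$ for $k\ge6$ are taken from Table~\ref{tsand}.

For $t\le0.23$ we make one modification. We will have $v\ge0.13$, so a class $3$ core of size at most $1-t$ has price at most $0.87$, whereas $W^0$ charges $1$ for it. Recoloring removes at most $J/9\le5cn/16+O(1)$ such cores. We may therefore subtract $0.13g_3$ from the weight of every class $3$ item with $3x\le1-t$, and add $0.13\cdot5c/16<0.00315$ to the weight of every adaptive item. These class $3$ items now have weight below $0.12457$.

\emph{The range $t\le0.22$.} Let $v=1$. Every item of size $x$ has weight at most $1.9987x^2$. For class $3$ this holds because an unmodified item has $x>0.26$. Adaptive items have weight below $0.2001$. Big items of size at most $0.78$ have weight $\beta$. The remaining items are immediate from the tables.

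\emph{The range $0.22<t\le0.23$.} Let $v=0.716$ and $\Lambda=1.903$. Items of classes $5$ and $10$ are thin. A wide item of class $4$ has $x>0.22$, and a wide item of class $9$ has $x>0.11$ and $s(x)\le0.64x^2$. Hence all classes $k\ge4$ have excess at most $0$. An unmodified class $3$ item has $x>0.77/3$, so we can take $\sigma_3=\mu=0.00975$. Big items larger than $1-t$ have negative excess. With $\nu$ from \eqref{nu} we get $N<1.991$ and $B<1.982$.

\emph{The range $0.23<t\le0.2805$.} Let $v=0.716$ and $\Lambda=1.72$. Classes $4,\dots,7$ have excess at most $\sigma=0.002334$. Smaller items have excess at most $0$. This is clear for thin items, which include classes $9$ and $10$, and for class $11$. For any other wide item, $z=\ell_k/k\le1/4$ and $kx\ge t/z$, so
\[
\frac{s(x)}{x^2}\le\frac{(z/t)^2-\lambda}{2z-z^2}\le0.941 .
\]
With $t_0=\max\{t,1/4\}$, class $3$ has excess at most
\[
\sigma_3=\max\{g_3+vs_3-\Lambda/16,\ g_3+s_3-\Lambda t_0^2\}\ge0.01227>4\sigma .
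\]
Medium items have excess at most
\[
m=\max\{\sigma_3,\ a-\eta v/4-\Lambda/9,\ a-\Lambda(1-t_0)^2/4\}.
\]
For every choice of terms in the two maxima, $4m+5\sigma_3$ is monotone in $t_0$. Evaluation at $t_0=0.25$ and $t_0=0.2805$ gives $4m+5\sigma_3\le0.2485$.

Grid $3$ gives $4n_1+n_2+n_3\le9$, and grid $7$ gives $n_4+\dots+n_7\le49-4(4n_1+n_2+n_3)$. As $\sigma_3>4\sigma$, a bin without a big item has weight at most $\Lambda+13\sigma+4m+5\sigma_3<1.9989$. A big item larger than $1-t$ has excess at most $4m$ and excludes medium items, so the same bound holds. For any other big item, $4m+5\sigma_3$ is replaced by $\nu+3m+2\sigma_3\le0.241$, where $\nu=0.07596$.

\paragraph{Case 5: $0.2805<t\le1/3$.}
Take $v$ and $\Lambda$ from Table~\ref{tfive}. Only items of classes $3$, $6$ and $7$ can be wide, and those of classes $6$ and $7$ have $x\ge t/2$. Let $\Lambda_0$ be the density listed for uncovered runs. By \eqref{sand}, for $k\ge6$ we have $s(x)\le\Lambda_0x^2$ for wide items and $vs(x)\le\Lambda_0x^2$ for thin items. The density listed for covered runs is $\Lambda_0+\lambda$.

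For a covered run we use $W^+$, and we put $w=a$ and $\zeta=1$.

For an uncovered run we use the prices described after Lemma~\ref{unc}, together with (B) and \eqref{XY}. Recolored items add at most $J/5$ shells, and
\[
\frac{5Z}{16}-\frac J9+\frac J5\le\frac{9Z}{16}\le\frac{9cn}{16}+O(1).
\]
So valid weights are obtained from $W^0$ by three changes. For adaptive items, $a$ is replaced by $w=a'+9c/16$. For classes $4$ and $5$, $g_k$ is replaced by $\zeta g_k$ with $\zeta=0.522$. For $k\ge6$, the term $g(x)$ is deleted.

In both situations the classes $k\ge6$ have excess at most $0$, and Lemma~\ref{gen} applies with
\begin{align*}
\mu&=w-\Lambda(1-t)^2/4,\\
\sigma_3&=\max\{0,\ g_3+vs_3-\Lambda/16,\ g_3+s_3-\Lambda t^2\},\\
\sigma_4&=\max\{0,\ \zeta g_4+vs_4-\Lambda/25,\ \zeta g_5+vs_5-\Lambda/36\}.
\end{align*}
Adaptive items with $2x\le1-t$ also obey the bound $\mu$, because $\Lambda((1-t)^2/4-1/9)\le\eta v/4$. In all rows $m=\mu$. A big item larger than $1-t$ has excess at most $4\mu$, so its bin has weight at most $N$.

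For the other big items we use $B$ with $\nu$ from \eqref{nu}. In an uncovered run, $B$ is evaluated at the value $\mu$ above. In a covered run we apply Lemma~\ref{elim} with $\bar u=3/4$ and $\mu_0=a-3c/4-\Lambda/9$. Its first hypothesis reduces to $9c/4\le7\Lambda/36$. The hypothesis on narrow items holds for adaptive items since $\Lambda\ge\lambda$. It holds for the others since $\frac34(c-c')\le a-a'+\Lambda(\frac9{64}-\frac19)$.

For each choice of a term in $\sigma_3$, both $N$ and $B$ are monotone in $t$. Here we use that $(1-t)^2+5t^2$ and $\frac34(1-t)^2+2t^2$ increase for $t\ge3/11$. So it suffices to evaluate $N$ and $B$ at the endpoints of each range. The results are in Table~\ref{tfive}, and none exceeds $1.9989$.

\subsection{Upper bounds for cubes}
Let $d=3$. We use $W$ and show that every feasible bin has weight at most $2.4697$.

\paragraph{Case 1: $t=1/2$.}
Let $\Lambda=\lambda$. Then $\sigma_3\approx0.010081$, $\sigma_4\approx0.008961$ and $\sigma_5=0.00358$, where $\sigma_k=g_k-\lambda/(k+1)^3$. A bin without a big item has weight below $2$ by Lemma~\ref{gen}. In a bin with a big item, grids $3$, $4$ and $5$ bound the excess of the small items by
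\[
(\sigma_3-\sigma_4)(19-n_2)+(\sigma_4-\sigma_5)(56-n_2)+\sigma_5(98-8n_2).
\]
Suppose for the moment that every medium item has excess $\mu=a-c-\lambda/27$, and that the big item has excess $1-\lambda/8$. Then the resulting bound is largest for $n_2=7$, where it is below $2.4697$.

If $r>2/5$, take $u=1$. Narrow medium items have excess at most $\mu$. Any other medium item has excess at most $\mu+0.0125$. It uses $8$ points of grid $4$ instead of one, which saves $7(\sigma_4-\sigma_5)>0.037$.

If $r\le2/5$, define $u$ by $cu=\lambda(r^3-1/27)$. Every medium item has excess at most $\mu+c(1-u)$, so the medium items add at most $7c(1-u)$. A big item that is not huge saves $\beta(1-u)$, which is enough. A huge item saves $\lambda((1-r)^3-1/8)$, and it uses $27$ points of grid $4$ instead of $8$. This is enough because
\[
\lambda\bigl((1-r)^3-\tfrac18\bigr)+7cu+19(\sigma_4-\sigma_5)\ge\lambda\bigl(\tfrac8{27}-\tfrac18\bigr)+0.102>7c .
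\]

\paragraph{Case 2: $t\le1/3$.}
Take $v$ and $\Lambda$ from Table~\ref{tcube}. The classes $k\ge6$ have excess at most $0$, by Table~\ref{tsand} and the following observations. For $t>0.24$, classes $9$ and $10$ are thin, and wide items of class $8$ have $s(x)\le1.03x^3$. For $t>0.295$, only class $6$ among these classes can be wide, and then $s(x)\le1.283x^3$.

For $t>0.24$, class $5$ is thin and wide items of class $4$ have negative excess. With $t_0=\max\{t,1/4\}$, we can therefore take
\begin{align*}
\mu&=\max\{a-\eta v/8-\Lambda/27,\ a-\Lambda(1-t)^3/8\},\\
\sigma_3&=\max\{g_3+vs_3-\Lambda/64,\ g_3+s_3-\Lambda t_0^3\},\\
\sigma_4&=\max\{0,\ g_4+vs_4-\Lambda/125,\ g_5+vs_5-\Lambda/216\}.
\end{align*}
Lemma~\ref{gen} gives the bound $N$ for bins with no big item, or with a big item larger than $1-t$. It suffices to evaluate $N$ at $t=0.24,\ 0.25,\ 0.295$ and $1/3$, since $(1-t)^3+19t^3$ increases for $t\ge1/4$.

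For the other bins we apply Lemma~\ref{elim} with $\bar u=1$ and $\mu_0=\max\{\mu-c,\ a-31\Lambda/504\}$. We evaluate $B$ with the largest values of $\mu$ and $\sigma_3$ in each range. The results are in Table~\ref{tcube}.

\medskip
We can now state the main result.

\begin{theorem}\label{main}
For sufficiently large $M$, the asymptotic competitive ratio of the deterministic online algorithm Flexible Harmonic is at most $1.999$ for square packing and at most $2.47$ for cube packing.
\end{theorem}
\begin{proof}
Every run falls into one of the cases above. In each case $\FH(L)$ is at most the total weight plus $O(1)$. Every bin of an optimal solution has weight at most $R_d+O(1/M)$, where $R_2=1.99895$, $R_3=2.4697$, and the constant in $O(1/M)$ is absolute. Hence $\FH(L)\le(R_d+O(1/M))\cdot\OPT(L)+O(1)$.
\end{proof}

\section{The parameters of the algorithm and of its analysis}\label{par}
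Table~\ref{tpar} defines the algorithm. All its entries are exact.

\begin{table}[H]\centering
\begin{tabular}{|l|l|l|}\hline
&Square packing&Cube packing\\\hline
$\alpha_3,\ \alpha_4,\ \alpha_5$&$0.27,\ 0.217,\ 0.216$&$0.5,\ 0.15,\ 0.24$\\
$\lambda,\ \beta$&$0.77,\ 0.31$&$0.54,\ 0.19$\\
$c,\ \eta$&$0.0775,\ 0.29$&$0.027,\ 0.811$\\
$c'$&$0.0475$&\\\hline
$g_3,\ g_4,\ g_5$&$0.73/9,\ 0.0489375,\ 0.03136$&$1/54,\ 0.85/64,\ 0.00608$\\
$s_3,\ s_4,\ s_5$&$0.054,\ 0.031,\ 0.024$&$1/38,\ 0.15/37,\ 0.24/61$\\
$a$&$0.269375$&$0.128375$\\
$a'$&$0.261875$&\\\hline
\end{tabular}
\caption{Parameters (top) and values derived from them (bottom).}\label{tpar}
\end{table}

For an item of class $k\ge6$ we have
\begin{equation}\label{sand}
\frac{s(x)}{x^d}=\frac{x^{-d}-\lambda b(x)}{\theta_k}.
\end{equation}
Table~\ref{tsand} follows by substituting $x=1/(k+1)$. For $k\ge12$ we use $(k+1)/k\le13/12$ and $\ell_k/k\ge1/5$. For the sizes with $b(x)=33$, the value of \eqref{sand} is at most $0.733$.

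\begin{table}[H]\centering
\begin{tabular}{|c|ccccccc|}\hline
$k$&6&7&8&9&10&11&$\ge12$\\\hline
$d=2$&1.064&1.0946&1.1329&1.176&1.2223&0.8918&1.1212\\
$d=3$&1.4893&1.499&1.5288&1.5709&1.621&1.2324&1.4988\\\hline
\end{tabular}
\caption{Upper bounds on $s(x)/x^d$.}\label{tsand}
\end{table}

In the remaining tables, the entries to the left of the double line are exact choices. The entries to its right are computed from the formulas of Section~\ref{ana}. Intermediate values are shown to six decimals. The bounds $I$, $N$ and $B$ are rounded up and hold on the whole range.

\begin{table}[H]\centering\footnotesize\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|cccc||cccccc|cc|}\hline
&$r$&$\xi$&$u$&$\Lambda$&$\tilde a$&$\sigma_3$&$\sigma_4$&$\sigma_5$&$P$&$I$&$B$\\\hline
(A$'$)&$(\frac13,\frac{11}{30}]$&.9&.18&1.001&.227068&.042882&.023579&.012962&.092386&1.9976&1.9929\\
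(A$'$)&$(\frac{11}{30},\frac38]$&$\frac23$&.31&.941111&.238036&.040316&.022168&.012187&.096839&1.9987&1.9875\\
(B$'$)&$(\frac13,.34]$&1&.05&1.21&.229375&.005486&.013904&.006315&.041713&1.9988&1.9535\\
(B$'$)&$(.34,\frac{11}{30}]$&1&.226&1.21&.229375&.005486&.013904&.006315&.041713&1.9987&1.9984\\
(B$'$)&$(\frac{11}{30},\frac38]$&$\frac23$&.33&1.063333&.242708&.014653&.015315&.007533&.053480&1.9985&1.9881\\\hline
\end{tabular}
\caption{Squares, Case 2.}\label{ttwo}
\end{table}

\begin{table}[H]\centering\small
\begin{tabular}{|lccc||ccc|cc|}\hline
run&$t$&$v$&$\Lambda$&$\mu$&$\sigma_3$&$\sigma_4$&$N$&$B$\\\hline
uncovered&$(.2805,.294]$&.602&1.064&.172885&.047119&.001647&1.9987&1.9989\\
&$(.294,.305]$&.578&.928&.193407&.054323&.006343&1.9987&1.9988\\
&$(.305,.32]$&.545&.764&.217150&.062791&.011880&1.9941&1.9978\\
&$(.32,.326]$&.53&.683&.227901&.067044&.014655&1.9885&1.9937\\
&$(.326,1/3]$&.51&.624&.236135&.069651&.016395&1.9824&1.9967\\\hline
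covered&$(.2805,.294]$&.602&1.834&.040842&0&0&1.9974&1.9826\\
&$(.294,.305]$&.578&1.698&.064331&.006198&0&1.9864&1.9549\\
&$(.305,.32]$&.545&1.534&.092045&.014666&.004473&1.9935&1.9352\\
&$(.32,.326]$&.53&1.453&.104359&.018919&.007248&1.9941&1.9259\\
&$(.326,1/3]$&.51&1.394&.114486&.021526&.008988&1.9956&1.9238\\\hline
\end{tabular}
\caption{Squares, Case 5. The values $\mu$ and $\sigma_3$ are shown at the right endpoint of the range.}\label{tfive}
\end{table}

\begin{table}[H]\centering\small
\begin{tabular}{|ccc||ccc|cc|}\hline
$t$&$v$&$\Lambda$&$\mu$&$\sigma_3$&$\sigma_4$&$N$&$B$\\\hline
$(0,.24]$&1&2.167&.009467&.010975&0&2.4634&2.2947\\
$(.24,.295]$&.74&2.039&.039066&.012975&0&2.4681&2.4313\\
$(.295,1/3]$&.57&1.823&.060856&.005034&.001008&2.4479&2.4611\\\hline
\end{tabular}
\caption{Cubes, Case 2. The largest values of $\mu$ and $\sigma_3$ in each range are shown. In the second row they occur at different values of $t$.}\label{tcube}
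\end{table}

\end{document}
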